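\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{OBS}[THM]{Observation}
\newcommand\tw{\operatorname{tw}}
\newcommand\abs[1]{\lvert #1\rvert}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the fragility of tree-width, genus, and~Hadwiger~number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Kang, Kim, and Oum showed that a few random edges force large tree-width, genus, and Hadwiger number in any connected graph whose maximum degree is not too large. We give a short proof of their theorem. It uses one union bound and three second moment estimates, and no earlier result on random graphs. The bound on the Hadwiger number is slightly improved for large maximum degree, and corrected for large edge probability.
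\end{abstract}

\section{Introduction}\label{sec:intro}

Randomly perturbed graphs go back to Bohman, Frieze, and Martin~\cite{BFM}. One fixes a \emph{base graph} $H$ on $n$ vertices and studies $R:=H\cup G(n,p)$, where $G(n,p)$ is the binomial random graph on $V(H)$. Connected base graphs were considered by Krivelevich, Reichman, and Samotij~\cite{KRS}. Dowden, Kang, and Krivelevich~\cite{DKK} showed that their genus is `fragile' when the maximum degree is bounded, meaning that a few random edges make it large. Kang, Kang, Kim, and Oum~\cite{KKKO} extended this to unbounded degrees, and from the genus $g(\cdot)$ to the tree-width $\tw(\cdot)$ and the Hadwiger number $h(\cdot)$.

We give a simpler proof of their main result~\cite[Theorem~1.1]{KKKO}, in the form below. Asymptotic notation refers to $n\to\infty$, logarithms are natural, and \emph{whp} means with probability $1-o(1)$.

\begin{THM}\label{thm:main}
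Let $p=p(n)\in(0,1]$ and $\Delta=\Delta(n)$ satisfy $n^2p=\omega(1)$ and $1\le\Delta\le n^2p/48000$. If $H$ is a connected graph on $n$ vertices with all degrees at most $\Delta$, then whp $R:=H\cup G(n,p)$ satisfies
\begin{enumerate}[label=\rm (\alph*)]
\item $\tw(R)=\Omega\left(\tw(H)+\min\left(\frac{n^2p}{\Delta},\,n\right)\right)$;
\item $g(R)=\Omega\left(g(H)+\min\left(\left(\frac{n^2p}{\Delta}\right)^2,\,n^2p\right)\right)$;
\item $h(R)=\Omega\left(h(H)+\min\left(\sqrt{\frac{n^2p}{\log(\Delta+np)}},\,\frac{n^2p}{\Delta}\right)\right)$.
\end{enumerate}
\end{THM}

The hypotheses and parts (a) and (b) are exactly those of~\cite{KKKO}. Part (c) appears there as
\begin{equation}\label{eq:old}
h(R)=\Omega\left(h(H)+\min\left(\sqrt{\frac{n^2p}{\log\Delta}},\,\frac{n^2p}{\Delta\sqrt{\log\Delta}}\right)\right).
\end{equation}
We remark that~\eqref{eq:old} is stated for all $p$, but is deduced from a lemma that assumes $p\le 2/n$. Aigner-Horev, Hefetz, and Krivelevich~\cite{AHK} quote it with this restriction. Some restriction is needed: if $H$ is a path, $\Delta=2$, and $p=1/2$, then~\eqref{eq:old} reads $h(R)=\Omega(n)$, whereas whp $h(R)=O(n/\sqrt{\log n})$. Since connectivity forces $\Delta\ge2$, Theorem~\ref{thm:main}(c) implies~\eqref{eq:old} whenever $np\le\Delta^{O(1)}$, in particular for $p\le2/n$, and it removes the logarithm from the second term. In Section~\ref{sec:sharp} we check that our argument gives~\eqref{eq:old} for all $p$ and $\Delta$ for which it is true.

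The only earlier proof that we know is the one in~\cite{KKKO}. It splits $H$ into connected \emph{clusters}, and its main difficulty is that their sizes may differ by a factor of $\Delta$. The clusters are therefore sorted into dyadic levels, light levels are discarded, a long path of clusters is found in each remaining level, and these paths are trimmed and linked. This leads to a binomial random graph as a minor of $R$, to which the theorems of~\cite{LLO},~\cite{DKK}, and~\cite{FKO} are applied in several ranges of the parameters.

Our starting point is that the sizes need not be equalized, because a union bound over sets of clusters depends only on the \emph{number} of clusters. If each cluster is weighted by its size, then one such union bound shows that every tree decomposition of the graph of clusters has a heavy bag. Applying this to an optimal decomposition and to a depth-first search tree gives the two parts of the following lemma.

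\begin{LEM}[Key lemma]\label{lem:key}
Let $n^2p=\omega(1)$, let $H$ be a connected graph on $n$ vertices with all degrees at most $\Delta$, and put $m:=n^2p/(np+40\Delta)$. Then whp $R_1:=H\cup G(n,p/2)$ has the following properties.
\begin{enumerate}[label=\rm (\alph*)]
\item $\tw(R_1)\ge m/4-1$.
\item There are disjoint connected sets $X_1,\dots,X_s$ in $R_1$, with at most $n/m$ vertices each and at least $n/4$ vertices in total, such that $R_1$ has an edge between $X_i$ and $X_{i+1}$ for all $i<s$.
\end{enumerate}
\end{LEM}

Part (a) is already the bound on the tree-width. Cutting the sequence in (b) into pieces and exposing the other half of the random edges gives a nearly complete minor, whose genus is large by Euler's formula. For the Hadwiger number we supply the missing edges of this minor with further pieces.

The plan for this last step is due to Fountoulakis, K\"uhn, and Osthus~\cite{FKO}: use longer and longer connecting paths, and discard branch sets that miss too many others. They proceed in stages, each with its own large deviation estimate. We repair one edge at a time, and let a single quantity, the square root of the number of missing edges, determine both the size of the next piece and when to discard. This is short enough that we need not quote their theorem.

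Section~\ref{sec:prelim} fixes terminology. We deduce Theorem~\ref{thm:main} from the key lemma in Section~\ref{sec:main} and prove the key lemma in Section~\ref{sec:key}. Sections~\ref{sec:sharp} and~\ref{sec:disc} compare our statements with those of~\cite{KKKO} and are not part of the proof.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, $e(F)$ is the number of edges of $F$, and $[t]:=\{1,\dots,t\}$. A vertex set is \emph{connected} if it induces a connected subgraph. A graph $F$ is a \emph{minor} of $G$ if there are disjoint nonempty connected sets in $G$, one for each vertex of $F$, such that the sets of adjacent vertices are joined by an edge. These are the \emph{branch sets}. The Hadwiger number $h(G)$ is the largest $t$ for which $K_t$ is a minor of $G$.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $\beta(u)\subseteq V(G)$ to each node $u$ of a tree, so that every edge of $G$ lies in a bag and the nodes whose bags contain any given vertex form a nonempty subtree. The tree-width is the least $k$ such that some tree decomposition has no bag of size more than $k+1$. The genus of $G$ is the least genus of an orientable surface in which $G$ embeds. By Euler's formula,
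\begin{equation}\label{eq:euler}
6g(G)\ge e(G)-3\abs{V(G)}.
\end{equation}
None of the three parameters increases when we pass to a minor.

\section{Perturbing a connected graph}\label{sec:main}

Here we prove Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:key}. Let $n$ be large and write
\[
N:=n^2p,\qquad D:=np+40\Delta,\qquad m=N/D.
\]
Since $1/m=1/n+40\Delta/N$ and $\Delta\le N/48000$, we have
\begin{equation}\label{eq:m}
m=\Theta\left(\min\left(N/\Delta,\,n\right)\right),\qquad m\ge1000,\qquad 40\le D\le N.
\end{equation}

Let $G_1$ and $G_2$ be independent copies of $G(n,p/2)$. We may assume that $G_1\cup G_2\subseteq G(n,p)$. Fix an outcome of $G_1$ for which $R_1=H\cup G_1$ satisfies Lemma~\ref{lem:key}, so that from now on only $G_2$ is random. Two disjoint vertex sets $A$ and $A'$ \emph{touch} if $G_2$ has an edge between them. Thus
\begin{equation}\label{eq:touch}
\mathbb P(A\text{ and }A'\text{ do not touch})\le\exp\left(-p\abs{A}\abs{A'}/2\right).
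\end{equation}

Consider the sequence $X_1,\dots,X_s$ of Lemma~\ref{lem:key}(b). For a real $a>0$, to \emph{cut off an $a$-piece} is to remove, from what is left of this sequence, the shortest initial segment with at least $a$ vertices in total. The \emph{piece} is the union $S$ of the removed sets. It is connected in $R_1$, and $a\le\abs S\le a+n/m$.

Given an integer $t$ with $1\le t\le m/16$, cut off $\frac{n}{16t}$-pieces $B_1,\dots,B_t$. They use at most $n/16+tn/m\le n/8$ vertices. So the rest of the sequence, which we call the \emph{reserve}, has at least $n/8$ vertices. Let $F_t$ be the graph on $[t]$ in which $ij$ is an edge if $B_i$ and $B_j$ do \emph{not} touch. The complement of $F_t$ is a minor of $R$.

\begin{LEM}\label{lem:dense}
Let $1\le t\le m/16$ and $y:=N/(40t)^2$. Then whp $e(F_t)\le t^2e^{-y}$.
\end{LEM}
\begin{proof}
The edges of $F_t$ appear independently, each with probability at most $\exp(-N/(512t^2))\le e^{-3y}$ by~\eqref{eq:touch}. So the mean and the variance of $e(F_t)$ are at most $t^2e^{-3y}/2$. By Chebyshev's inequality,
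\[
\mathbb P\left(e(F_t)>t^2e^{-y}\right)\le\frac{t^2e^{-3y}/2}{(t^2e^{-y}/2)^2}=\frac{2e^{-y}}{t^2}\le\frac{2}{yt^2}=\frac{3200}{N}=o(1).\qedhere
\]
\end{proof}

The next lemma tells us how large a piece must be to repair some edge of $F_t$.

\begin{LEM}\label{lem:hit}
Let $F$ be a graph with $x\ge1$ edges and maximum degree at most $\sqrt x$. Select its vertices independently, each with probability at least $1/\sqrt x$. Then with probability at least $1/4$, both ends of some edge are selected.
\end{LEM}
\begin{proof}
By monotonicity we may assume that all the probabilities equal $\rho:=1/\sqrt x$. Let $Z$ count the edges with both ends selected, so that $\mathbb EZ=1$. Each edge meets at most $2\sqrt x$ others, and hence
$\mathbb E(Z^2)\le x\rho^2+2x\sqrt x\,\rho^3+x^2\rho^4=4$.
By the Cauchy--Schwarz inequality, $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb E(Z^2)\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:key}]
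As $H\subseteq R$, we may ignore the terms $\tw(H)$, $g(H)$, and $h(H)$.

\medskip\noindent
(a) This is Lemma~\ref{lem:key}(a) together with~\eqref{eq:m}.

\medskip\noindent
(b) Take $t:=\lfloor\min(m/16,\sqrt N/80)\rfloor\ge62$. By Lemma~\ref{lem:dense}, whp $e(F_t)\le e^{-4}t^2\le t^2/50$. Applying~\eqref{eq:euler} to the complement of $F_t$ gives
\[
6g(R)\ge\binom t2-\frac{t^2}{50}-3t\ge\frac{t^2}{3}.
\]
This proves (b), because $t^2=\Theta(\min((N/\Delta)^2,N))$ by~\eqref{eq:m} and $N\le n^2$.

\medskip\noindent
(c) Take $t:=\lfloor\min(m/16,\frac1{40}\sqrt{N/\log D})\rfloor\ge62$. By~\eqref{eq:m} and $N\le n^2$, this has the order of the minimum in (c), so it suffices to show that whp $h(R)\ge t/2$. Expose the edges of $G_2$ inside $B_1\cup\dots\cup B_t$. By Lemma~\ref{lem:dense}, we may assume that
\[
k:=e(F_t)\le t^2/D.
\]
Start with $F:=F_t$, and repeat the following as long as $x:=e(F)$ is positive.
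\begin{enumerate}[label=\rm S\arabic*]
\item (Discarding). If $F$ has a vertex of degree at least $\sqrt x$, delete one such vertex.
\item (Trial). Otherwise, cut off an $a_x$-piece $S$ from the reserve, where $a_x:=\frac{64tn}{N\sqrt x}$, and \emph{abort} if too few vertices are left to do so. Expose the edges of $G_2$ between $S$ and $B_1\cup\dots\cup B_t$. The trial \emph{succeeds} if $S$ touches both $B_i$ and $B_j$ for some edge $ij$ of $F$. In that case choose one such edge, delete it from $F$, and assign $S$ to $i$.
\end{enumerate}

Suppose that the procedure ends without aborting. For each surviving vertex $i$, take the union of $B_i$ and the pieces assigned to $i$. These sets are disjoint, connected in $R$, and pairwise joined by edges. Each use of S1 lowers $\sqrt{e(F)}$ by at least $1/2$, since $x-\sqrt x\le(\sqrt x-1/2)^2$. So at most $2\sqrt k\le2t/\sqrt{40}<t/2$ vertices are deleted, and $h(R)\ge t/2$.

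It remains to show that whp the reserve suffices. In a trial we have $x\ge2$, as S1 applies when $x=1$. No pair meeting $S$ has been exposed before. So, given the past, $S$ touches the sets $B_i$ independently, and by~\eqref{eq:touch} it touches each with probability at least
\[
1-\exp\left(-\frac p2\cdot a_x\cdot\frac n{16t}\right)=1-e^{-2/\sqrt x}\ge\frac1{\sqrt x}.
\]
Here we used $1-e^{-2z}\ge z$ for $0\le z\le3/4$. By Lemma~\ref{lem:hit}, a trial that does not abort succeeds with conditional probability at least $1/4$, and a success lowers $e(F)$. We can therefore couple the procedure with independent geometric random variables $Y_1,\dots,Y_k$, each of mean $4$ and variance $12$, so that at most $Y_x$ trials are begun while $e(F)=x$.

Each such trial needs at most $w_x:=a_x+n/m$ vertices. Hence the procedure aborts only if $Y:=\sum_{x=1}^kw_xY_x$ exceeds $n/8$. Using $\sum_{x\le k}x^{-1/2}\le2\sqrt k$, $Dm=N$, and $t^2\le N/1600$, we get
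\[
\sum_{x=1}^kw_x\le\frac{128tn\sqrt k}{N}+\frac{kn}{m}\le\left(\frac{128}{\sqrt D}+1\right)\frac{nt^2}{N}\le\frac{22nt^2}{N}\le\frac n{64}.
\]
Also $w_x\le\frac nt\left(\frac{64t^2}{N}+\frac tm\right)\le\frac nt$ for every $x$. Thus
\[
\mathbb EY\le\frac n{16}\qquad\text{and}\qquad\operatorname{Var}Y=12\sum_{x=1}^kw_x^2\le12\cdot\frac nt\cdot\frac{22nt^2}{N}=O\left(\frac{n^2}{\sqrt N}\right).
\]
By Chebyshev's inequality, $\mathbb P(Y>n/8)=O(N^{-1/2})=o(1)$.
\end{proof}

\section{Proof of the Key Lemma}\label{sec:key}

We need two deterministic facts. The first is the usual way of forming clusters; see~\cite[Proposition~4.5]{KN} and~\cite{KRS,KKKO}.

\begin{LEM}\label{lem:clusters}
Let $\ell>0$ and $\Delta\ge1$. The vertex set of a connected $n$-vertex graph with all degrees at most $\Delta$ can be split into at most $n/\ell+1$ connected sets, each of size at most $1+\Delta\ell$.
\end{LEM}
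\begin{proof}
Root a spanning tree. While at least $\ell$ vertices remain, take a deepest vertex whose subtree has at least $\ell$ vertices, and remove this subtree as one set. The subtree of each child has fewer than $\ell$ vertices, so the set has size at most $1+\Delta\ell$. There are at most $n/\ell$ such steps. Any vertices left at the end form one more connected set, of size less than $\ell$.
\end{proof}

The second is a weighted form of two known arguments: the lower bound on tree-width by balanced separators~\cite{RS,Kloks}, and the use of depth-first search to find long paths~\cite{BKS}. The unweighted path statement is also used in~\cite{KKKO}, within each dyadic level. For the link between depth-first search and tree decompositions, see~\cite{Bod}.

\begin{LEM}\label{lem:bag}
Let $Q$ be a connected graph with positive vertex weights summing to $n$. Suppose that every two disjoint vertex sets of weight at least $n/4$ are joined by an edge. Then every tree decomposition of $Q$ has a bag of weight at least $n/4$, and $Q$ has a path of weight at least $n/4$.
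\end{LEM}
\begin{proof}
Suppose that every bag of some tree decomposition has weight less than $n/4$. Then for each node $u$, the graph $Q-\beta(u)$ has a component $C_u$ of weight more than $n/2$. Indeed, otherwise we collect its components in order of decreasing weight until their weight first reaches $n/4$. It is then at most $n/2$, so the other components weigh more than $n/4$ in total, contrary to the hypothesis.

The nodes whose bags meet $C_u$ form a subtree $T_u$ that avoids $u$. Let $u$ choose the first edge on the path from $u$ to $T_u$. A tree has more nodes than edges, so some edge $uv$ is chosen by both of its ends. Then $T_u$ and $T_v$ lie on opposite sides of $uv$, so $C_u$ and $C_v$ are disjoint. This is impossible, as both weigh more than $n/2$.

For the second assertion, take a depth-first search tree of $Q$, and let $\beta(u)$ be the vertex set of its path from the root to $u$. Every edge of $Q$ joins a vertex to one of its ancestors, so this is a tree decomposition. A bag of weight at least $n/4$ gives the required path.
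\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $N:=n^2p$ and apply Lemma~\ref{lem:clusters} to $H$ with $\ell:=40/(np)$. We obtain at most $N/40+1$ clusters, each of size at most $1+\Delta\ell=n/m$. Let $Q$ be the connected minor of $R_1$ obtained by contracting every cluster, and weight each cluster by its size.

Two given disjoint sets of clusters, each of weight at least $n/4$, have no edge between them with probability at most $(1-p/2)^{n^2/16}\le e^{-N/32}$. So the hypothesis of Lemma~\ref{lem:bag} fails with probability at most
\[
3^{N/40+1}e^{-N/32}=o(1),
\]
since $\log3<5/4$. Assume that it holds. A bag of weight at least $n/4$ contains at least $m/4$ clusters, so $\tw(R_1)\ge\tw(Q)\ge m/4-1$. This is (a), and a path of weight at least $n/4$ in $Q$ gives (b).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Sharpness of the bound on the Hadwiger number}\label{sec:sharp}

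The following observation shows that the term $np$ in Theorem~\ref{thm:main}(c) cannot be omitted. For $p<1$, put $\lambda:=-\log(1-p)$.

\begin{OBS}\label{obs:path}
If $H$ is the $n$-vertex path, $np=\omega(1)$, and $p<1$, then whp $h(R)=O\bigl(n\sqrt{\lambda/\log(np)}\bigr)$.
\end{OBS}
\begin{proof}
For $p\ge1/2$ we use the counting argument of Bollob\'as, Catlin, and Erd\H os~\cite{BCE}. Let $t:=\lceil2n\sqrt{\lambda/\log n}\,\rceil$. A $K_{2t}$ minor has $t$ branch sets of size at most $n/t$, and there are at most $(n+1)^n$ choices for them. Fewer than $n$ pairs of these sets are joined in $H$. Independently, each other pair fails to be joined in $R$ with probability at least $e^{-\lambda n^2/t^2}\ge n^{-1/4}$. As $t^2=\Omega(n^2/\log n)$,
\[
\mathbb P(h(R)\ge2t)\le(n+1)^n\exp\left(-n^{-1/4}\left(\tbinom t2-n\right)\right)=o(1).
\]

For $p<1/2$, take two independent copies of $G(2n,p)$. As $np\to\infty$, whp the first contains a path on $n$ vertices~\cite{AKS}. This path and the edges of the second copy on its vertex set form a copy of $R$ inside $G(2n,q)$, where $q:=1-e^{-2\lambda}\le3/4$. By~\cite[Corollary~2]{FKO}, if $rq\to\infty$ and $q\le3/4$, then whp $h(G(r,q))=O\bigl(r/\sqrt{\log_{1/(1-q)}(rq)}\bigr)$. Taking $r=2n$ gives the claim.
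\end{proof}

Now suppose that $p$ and $\Delta\ge2$ are such that~\eqref{eq:old} holds for every admissible $H$, and so for the path. We show that our argument then proves it.

If $p\le1/2$, then $np\le\Delta^{O(1)}$, so that~\eqref{eq:old} follows from Theorem~\ref{thm:main}(c). Indeed, otherwise $\log(np)/\log\Delta\to\infty$ along a subsequence. There $\Delta\le np\le\sqrt{n^2p}$, so~\eqref{eq:old} gives $h(R)=\Omega(\sqrt{n^2p/\log\Delta})$. This contradicts Observation~\ref{obs:path}, as $\lambda\le2p$.

If $1/2<p<1$, then $G(n,p)$ is the union of two independent copies of $G(n,1-e^{-\lambda/2})$. Our proof used the edge probability of $G_1$ and $G_2$ only through the bound $e^{-p/2}$ on the probability of a non-edge. We may thus run it with $\lambda$ in place of $p$ and $n$ in place of $\Delta$, and the conclusion $h(R)\ge t/2$ becomes $h(R)=\Omega(\min(n,n\sqrt{\lambda/\log n}))$. By Observation~\ref{obs:path}, this is the true order for the path, so it is at least the order of the minimum in~\eqref{eq:old}. The case $p=1$ is trivial.

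\section{Discussions}\label{sec:disc}

The key lemma of~\cite{KKKO}, which applies to arbitrary minor-monotone parameters, also follows from Lemma~\ref{lem:key}. It assumes $C\ge8$, $p\le2/n$, $n^2p=\omega(1)$, and $\Delta\le n^2p/(4800C)$. It asserts that whp $R$ has at least $n^2p/(9600C\Delta)$ disjoint connected sets with sizes between $a:=96C\Delta/(np)$ and $2a$. In this range $n/m\le42\Delta/(np)\le a$. So cutting off $a$-pieces from the sequence in Lemma~\ref{lem:key}(b) gives at least $\lfloor n/(8a)\rfloor=\lfloor n^2p/(768C\Delta)\rfloor$ such sets, which is enough.

Thus Section~\ref{sec:key} alone replaces Sections~5 and~6 of~\cite{KKKO}. Section~\ref{sec:main} replaces both the remaining deduction and the three theorems on $G(n,p)$ quoted for it. We have not addressed the problem, raised in~\cite{KKKO}, of finding the order of $g(R)$ when $\Delta=\omega(\sqrt{n^2p})$.

\end{document}
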